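\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\Gammahat}{\widehat{\Gamma}}
\newcommand{\kst}{\bfk^{\mathrm{st}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\operatorname{id}}
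\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\mf}{\operatorname{mf}}

\title[Moduli of $A_\infty$-structures]
{Moduli of $A_\infty$-structures via Kodaira--Spencer classes
of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of weighted homogeneous singularities,
Lekili and Ueda identified a linear subspace
of the base of the semiuniversal unfolding
with the moduli space of $A_\infty$-structures
on a trivial extension algebra.
We give a short proof of their theorem
which uses only matrix factorizations.
The Kodaira--Spencer classes of their family
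are the derivatives of the potential,
and a Koszul complex shows that these classes form a basis
of the space of first-order deformations.
The theorem then follows by induction on the arity.
We need neither Orlov's equivalence
nor the reconstruction of a hypersurface from its derived category,
and the representability of the moduli functor
is part of the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Weierstrass family}

Consider the cusp $x^3+y^2$ and its homogenized unfolding
\begin{align} \label{eq:cusp}
 \bfW = x^3+y^2+u_4 x z^4+u_6 z^6 .
\end{align}
On each curve $\{\bfW=0\} \subset \bP(2,3,1)$,
take the sum of the structure sheaf
and the skyscraper sheaf at infinity.
Its $\Ext$-algebra $A$ does not depend on $(u_4,u_6)$.
Lekili and Perutz \cite{LP1,LP2} showed that
the higher products on $A$ remember $(u_4,u_6)$,
and that every system of higher products on $A$
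comes from such a curve.

Matrix factorizations explain why the parameters can be seen.
Let $\delta_u$ be a family of odd matrices with $\delta_u^2=\bfW$,
and let $\eta$ be its derivative with respect to $u_4$ at $u=0$.
Then
\begin{align} \label{eq:idea}
 [\delta_0,\eta] = xz^4 \cdot \id .
\end{align}
The first-order variation of the endomorphism dg algebra
is the derivation $[\eta,-]$.
By \eqref{eq:idea},
this derivation is cohomologous in the Hochschild complex
to the scalar $\pm xz^4$,
viewed as a cochain of length zero.
So the Kodaira--Spencer map is simply the inclusion
of polynomials into Hochschild cochains.
We use this observation to give a direct proof
of the generalization of the Lekili--Perutz theorem
to all dimensions, due to Lekili and Ueda.

\subsection{Moduli of $A_\infty$-structures}

Let $\bfk$ be an algebraically closed field of characteristic zero,
$A$ a finite-dimensional graded $\bfk$-algebra,
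and $T$ a commutative $\bfk$-algebra.
A $T$-linear $A_\infty$-structure $(\mu^d)_{d\ge1}$ on $A\otimes T$
is called \emph{minimal}
if $\mu^1=0$ and $\mu^2$ is given by the product of $A$.
A \emph{gauge equivalence} is an $A_\infty$-morphism
$(f^d)_{d \ge 1}$ with $f^1=\id$.
We write $\cU_\infty(A)(T)$ for the set
of gauge equivalence classes of minimal structures.
An element $t\in\Gm$ acts on the functor $\cU_\infty(A)$
by multiplying $\mu^d$ by $t^{d-2}$.

The notation in the following statement
is recalled in Section~\ref{sc:sing}.
In particular, $U$ is the base of a homogenized unfolding $\bfW$
of $\w$, which generalizes \eqref{eq:cusp}.

\begin{thm}[{\cite[Theorem 1.6]{LU}}] \label{th:main}
Let $\w\in\bfk[x_1,\dots,x_n]$, with $n \ge 2$,
be weighted homogeneous of weight $(d_1,\dots,d_n;h)$,
and let $\Gamma\subset\Gamma_\w$ be a subgroup
in which $\phi(\Gm)$ has finite index.
Suppose that
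\begin{enumerate}
\item the origin is an isolated critical point of $\w$,
\item $d_0\coloneqq h-d_1-\dots-d_n>0$,
\item there is a tilting object $E$ in $\mf([\bA^n/\Gamma],\w)$, and
\item $(\w,\Gamma)$ has no twisted deformations
(Definition~\ref{df:twisted}).
\end{enumerate}
Put $A^0=\End E$,
and let $A=A^0\oplus(A^0)^\vee[1-n]$
be its trivial extension algebra of degree $n-1$.
Then $\cU_\infty(A)$ is represented by $U$.
The isomorphism $U\xrightarrow{\sim}\cU_\infty(A)$
is $\Gm$-equivariant
and takes the origin to the formal structure.
\end{thm}

As in \cite{LU},
the image of $u\in U$ is a minimal model
for the endomorphism dg algebra of the push-forward of $E$
to a matrix factorization of $\bfW$.

Two conventions in the statement deserve a comment.
First, the condition $n\ge2$ is tacit in \cite{LU}.
It is necessary:
for $\w=x_1^2$ the algebra $A$ sits in degree zero,
so $\cU_\infty(A)$ is a point, while $U=\bA^1$.
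Second, the action on $U$ is normalized so that
the coefficient of a monomial containing $x_0^e$ has degree $(n-1)e$.
The factor $n-1$ is the one noted at the end of \cite[Section 4]{LU}.

The proof has three steps.
Let $D$ be the endomorphism dg algebra of the push-forward at $u=0$.
We first check that $H^*(D)=A$.
We then compute $\HH^*(D)$ by a Koszul complex,
keeping track of the classes of polynomials.
Finally, the analogue of \eqref{eq:idea} shows that
the Kodaira--Spencer map is bijective,
and we solve for the coordinates of $U$ one arity at a time.

\subsection{The relation with earlier work}

The proof in \cite{LU} passes to the family
of projective stacks defined by $\bfW$,
using a relative form of Orlov's theorem \cite{Or}.
It shows by mutations that the push-forward of $E$
generates the perfect complexes.
It takes the Hochschild cohomology from \cite{BFK}
and the representability of $\cU_\infty(A)$ from \cite{Pol}.
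To see that the map on tangent spaces is injective,
it recovers the family from its $A_\infty$-algebra
by means of $\bZ$-algebras and the Gabriel--Rosenberg theorem,
and appeals to Looijenga's modular description of $U$ \cite{Lo}.
Further arguments treat $\Gamma\ne\phi(\Gm)$ and $d_0\ne1$.

None of these results is used here,
and there is no division into cases.
Besides elementary commutative and homological algebra,
our only input is homological perturbation,
stated in Section~\ref{sc:KS}.
The reconstruction step is replaced by the identity \eqref{eq:d eta}.
The passage to projective stacks is replaced
by the weight estimate in Section~\ref{sc:comparison}.

Most of the individual techniques are known.
The family, and the use of weights to prove formality,
come from \cite{LU}.
Proposition~\ref{pr:A} is a form of a theorem of Ueda \cite{Ue},
and the duality in its proof
is graded Auslander--Reiten duality \cite{AR}.
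Generation by the residue field and the Koszul factorization
of the diagonal are used as in
Dyckerhoff \cite{Dy}, Polishchuk--Vaintrob \cite{PV},
and Ballard--Favero--Katzarkov \cite{BFK}.
Lemma~\ref{lm:sectors} is the calculation behind
\cite[Theorem 1.2]{BFK}.
The comparison in Section~\ref{sc:comparison}
is related to Preygel's results on support conditions \cite{Pr},
and to an approximation argument
on the symplectic side in \cite[Proposition 6.5]{LU}.
Deducing the classification from the Kodaira--Spencer map
is the strategy of \cite{LP2} for the cusp.
Versions of Lemma~\ref{lm:gauge} appear in \cite{Se,LP2,Pol},
and derivatives of the potential appear
as deformation classes in \cite{Sh}.
Our contribution is to combine these techniques
so that the geometric part of the original argument
becomes unnecessary.

Theorem~\ref{th:main} is applied to mirror symmetry for Milnor fibers
in \cite[Theorem 1.7]{LU} and in \cite{Ha}.
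These applications need further arguments,
which we do not revisit.
A different approach to them for Brieskorn--Pham polynomials
is given in \cite{LU2}.

\subsection{}

Section~\ref{sc:sing} introduces the gradings, the space $U$,
and condition (4).
Section~\ref{sc:push} constructs the family and identifies $H^*(D)$.
Section~\ref{sc:HH} computes $\HH^*(D)$,
and Section~\ref{sc:moduli} completes the proof.
Unmarked tensor products of vector spaces are over $\bfk$,
and the Koszul sign rule is in force.

\section{Weighted hypersurface singularities} \label{sc:sing}

Fix positive integers $d_1,\dots,d_n,h$ with no common divisor.
Let $\w\in S\coloneqq\bfk[x_1,\dots,x_n]$
be homogeneous of degree $h$ when $x_i$ is given degree $d_i$.
The diagonal matrices which multiply $\w$ by a scalar
form a group $\Gamma_\w$.
It contains the image of $\phi(t)=(t^{d_1},\dots,t^{d_n})$.
Let $\Gamma$ be as in Theorem~\ref{th:main},
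and assume (1) and (2) from now on.

Let $\chi_i$ and $\chi$ in $\Gammahat=\Hom(\Gamma,\Gm)$
be the characters of $x_i$ and $\w$, and put
\begin{align}
 \chi_0=\chi-\chi_1-\dots-\chi_n, \qquad
 K=\ker\chi, \qquad
 R=S[x_0].
\end{align}
The group $K$ is finite.
For $\gamma\in K$ we write $\gamma_i=\chi_i(\gamma)$,
so that $\gamma_0\gamma_1\cdots\gamma_n=1$.

We use two gradings.
The \emph{degree} takes values in
\begin{align}
 L=(\Gammahat\oplus\bZ)/(\chi,-2),
\end{align}
and its parity is that of the second component.
Thus $\bZ\subset L$, $\chi=2$, and $L/\bZ=\Khat$.
We write $\bar l\in\Khat$ for the class of $l\in L$,
and $X_\bZ$ for the part of an $L$-graded space $X$
with degrees in $\bZ$.
The \emph{weight} takes values in $\bZ$ and does not affect signs.
With auxiliary odd variables $\xi_0,\dots,\xi_n$, we set
\begin{align}
 \deg x_i=\chi_i, \qquad \deg\xi_i=1-\chi_i \qquad (0\le i\le n).
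\end{align}
We give $x_0$ weight $-1$, $\xi_0$ weight $1$,
and the other variables weight $0$.
Restriction of characters along $\phi$ gives a homomorphism
\begin{align} \label{eq:q}
 q\colon L\to\bQ, \qquad q(1)=1, \qquad
 q(\chi_i)=2d_i/h>0 \quad (0 \le i \le n).
\end{align}
Hence a finitely generated graded $R$-module
is finite-dimensional in each degree.

Choose a monomial basis of
$\Jac_\w=S/(\partial_1\w,\dots,\partial_n\w)$.
Let $(m_j)_{j\in J}$ be the list of all monomials of degree $\chi$
that are the product of a basis element
and a power $x_0^{e_j}$ with $e_j>0$.
The subspace of the base of the semiuniversal unfolding
considered in \cite{LU}, and the homogenized unfolding over it, are
\begin{align}
 U=\Spec\bfk[u_j \mid j\in J], \qquad
 \bfW=\w+\sum_{j\in J}u_jm_j .
\end{align}
We give $u_j$ weight $e_j$, so that $\bfW$ has weight $0$.
An element $t\in\Gm$ acts on $U$
by multiplying $u_j$ by $t^{(n-1)e_j}$.

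For $\gamma\in K$, put
$N_\gamma=\{0\le i\le n\mid\gamma_i\ne1\}$
and $\xi_\gamma=\prod_{i\in N_\gamma}\xi_i$.
Let $\w_\gamma$ be the restriction of $\w$
to the fixed locus of $\gamma$ in $\bA^n$.
Since $\w$ is $\gamma$-invariant,
$\partial_i\w$ vanishes on this locus for $i\in N_\gamma$.
So $\w_\gamma$ also has an isolated critical point.
Define $\cH=\bigoplus_{\gamma\in K}\cH(\gamma)$ by
\begin{align} \label{eq:H}
 \cH(\gamma)=
 \begin{cases}
  \bigl(\Jac_{\w_\gamma}\otimes\,\bfk[x_0]\otimes\Lambda[\xi_0]
   \cdot\xi_\gamma\bigr)_\bZ & \gamma_0=1,\\[2pt]
  \bigl(\Jac_{\w_\gamma}\cdot\,\xi_\gamma\bigr)_\bZ & \gamma_0\ne1.
 \end{cases}
\end{align}
We write $\cH^t_{<0}$ for the part of degree $t$ and negative weight.

These are the summands into which \cite[Section 3.1]{LU}
decomposes the Hochschild cohomology of the projective cone,
with $\xi_i$ in place of $x_i^\vee$.
Condition (4) refers only to this list of summands.

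\begin{definition}[{\cite[Definition 3.3]{LU}}] \label{df:twisted}
The pair $(\w,\Gamma)$ has \emph{no twisted deformations}
if $\cH^2_{<0}$ is contained in the summand
$(\Jac_\w\otimes\,\bfk[x_0])_\bZ$ of $\cH(1)$.
Equivalently, $(m_j)_{j\in J}$ is a basis of $\cH^2_{<0}$.
\end{definition}

\begin{example}
For the cusp, $\gamma_0=1$ forces $\gamma=1$,
and $\cH^2_{<0}$ is spanned by the two monomials
$xz^4$ and $z^6$ in \eqref{eq:cusp}, where $z=x_0$.
For $\w=x_1^3+x_2^3$ and $\Gamma=\Gamma_\w$,
each of the two elements $\gamma\ne1$ with $\gamma_0=1$
gives a twisted deformation $x_0^2\xi_1\xi_2$.
\end{example}

\begin{lemma} \label{lm:H1}
One has $\cH^1_{<0}=0$.
\end{lemma}

\begin{proof}
Negative weights occur only when $\gamma_0=1$.
A monomial of negative weight is then of the form
$m\xi_\gamma$ or $m\xi_\gamma\cdot x_0\xi_0$,
where $m\in R$ is divisible by $x_0$.
Since $x_0\xi_0$ has degree $1$,
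it suffices to show that $t=\deg(m\xi_\gamma)$ is at least $2$.
The integer $t-|N_\gamma|$ is even, and
\[
 t-|N_\gamma|=q(\deg m)-\sum_{i\in N_\gamma}2d_i/h>-2
\]
because $d_0>0$.
So $t\ge|N_\gamma|$.
If $\gamma\ne1$, then $|N_\gamma|\ge2$,
because $\gamma_0\cdots\gamma_n=1$.
If $\gamma=1$, then $t=q(\deg m)$ is even and positive.
\end{proof}

\section{Push-forward and trivial extensions} \label{sc:push}

\subsection{Koszul factorizations}

Let $P$ be one of the graded rings $S$, $R$,
or the ring $R\otimes R$ of Section~\ref{sc:HH},
and let $f\in P$ have degree $2$ and weight $0$.
A \emph{factorization} of $f$ is a graded $P$-module
with an endomorphism $\delta$ of degree $1$ and weight $0$
such that $\delta^2=f$.
It is a \emph{matrix factorization}
if the module is free of finite rank.
A \emph{twist} of it is obtained by shifting the degree and the weight.
For a matrix factorization $M$ and a factorization $N$,
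the commutator with $\delta$ makes $\Hom_P(M,N)$ a complex.
We put
\[
 \hom(M,N)=\Hom_P(M,N)_\bZ .
\]

Over $S$ we take everything in weight $0$.
Separating even and odd degrees then identifies
matrix factorizations of $\w$ with the usual $\Gamma$-equivariant ones,
so we obtain the dg category $\mf([\bA^n/\Gamma],\w)$.
No idempotent completion is needed.
Indeed, an idempotent of $H^0\hom(M,M)$ lifts
to the finite-dimensional algebra of closed endomorphisms of degree $0$,
and the image of the lift is graded projective, hence free.
An object $E$ is \emph{tilting}
if $H^*\hom(E,E)$ is concentrated in degree $0$
and $E$ generates the category under shifts, cones, and direct summands.

Differentiating $\delta^2=f$ in a basis gives
$[\delta,\partial_i\delta]=\partial_if$.
By (1), the ideal $(\partial_1\w,\dots,\partial_n\w)$
contains a power of each of $x_1,\dots,x_n$.
So for $f=\w$, and for $f=\w(x)-\w(y)$ below, we have:
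\begin{equation} \label{eq:nil}
 \text{for $r\gg0$, the elements $x_1^r,\dots,x_n^r$
 act null-homotopically on $M$.}
\end{equation}

The next lemma will be used repeatedly.

\begin{lemma} \label{lm:filt}
Let $Y$ be a complex with an auxiliary bounded $\bZ$-grading.
Suppose that its differential is $d'+d''$,
where $d'$ is homogeneous for this grading
and $d''$ is a sum of terms of larger auxiliary degree than $d'$.
If $(Y,d')$ is acyclic, then so is $Y$.
\end{lemma}

\begin{proof}
The lowest component of a cocycle is $d'$-closed, hence $d'$-exact.
It can therefore be removed by subtracting a coboundary.
This process stops after finitely many steps.
\end{proof}

Given homogeneous elements with $f=\sum_i a_ib_i$,
the \emph{Koszul factorization} $\Kos(a;b)$
is the exterior algebra over $P$ on odd variables $\theta_i$, with
\[
 \delta=\sum_i \left(a_i\,\partial_{\theta_i}+b_i\,\theta_i\right).
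\]
Here $\theta_i$ has degree $\deg a_i-1$ and the same weight as $a_i$.
The case $b=0$ is the Koszul complex $\Kos(a)$.
Tensor products of Koszul factorizations
correspond to concatenation of sequences.

\begin{lemma} \label{lm:Kos}
If $a$ is a regular sequence,
then the projection $\Kos(a;b)\to P/(a)$ induces a quasi-isomorphism
$\Hom_P(M,\Kos(a;b))\to\Hom_P(M,P/(a))$
for every matrix factorization $M$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:filt} to the kernel,
graded by the number of $\theta$'s,
with $d'=\sum_i a_i\partial_{\theta_i}$.
\end{proof}

By the Yoneda lemma,
the homotopy type of $\Kos(a;b)$ then depends only on $f$
and the ideal $(a)$.
We denote it by $\kst$ when this ideal
is generated by all the variables.

\subsection{The family}

Let $E$ be the tilting object.
Its push-forward along $\{x_0=0\}$ is represented
by the matrix factorization
$\cS_u=E\otimes_S\Kos(x_0;(\bfW-\w)/x_0)$ of $\bfW$.
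Explicitly, the underlying module is
$E\otimes_SR\otimes\Lambda[\theta]\otimes\bfk[U]$, and
\begin{align}
 \delta_u=\delta_E+x_0\partial_\theta+\sum_{j \in J}u_j\eta_j,
 \qquad
 \eta_j=\frac{m_j}{x_0}\,\theta .
\end{align}
Let $\cS$ be the fiber at $u=0$,
and let $D=\hom(\cS,\cS)$, with differential $d=[\delta_0,-]$.
The endomorphism dg algebra of $\cS_u$ is
\begin{align}
 D_u=\Bigl(D\otimes\bfk[U],\ d+\sum_{j\in J}u_j[\eta_j,-]\Bigr).
\end{align}
The element $\eta_j\in D^1$ has weight $-e_j$ and satisfies
\begin{align} \label{eq:d eta}
 d\eta_j=m_j\cdot\id .
\end{align}

\begin{prop} \label{pr:A}
The cohomology of $\End_R(\cS)$ lies in weights $0$ and $1$.
There is an isomorphism $H^*(D)\cong A$ of graded algebras,
under which $A^0$ has weight $0$ and $(A^0)^\vee$ has weight $1$.
\end{prop}

\begin{proof}
Put $B=\End_S(E)$.
Then $\End_R(\cS)=B\otimes\End_{\bfk[x_0]}(\Kos(x_0))$.
The cohomology of the second factor is the exterior algebra
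on $\partial_\theta$, which has degree $1-\chi_0$ and weight $1$.
This proves the first claim, and gives
\begin{align} \label{eq:HD}
 H^t(D)=H^t(B)\oplus H^{t-1+\chi_0}(B)\,\partial_\theta
 \qquad (t\in\bZ).
\end{align}

It remains to identify the second summand.
Let $C$ be the tensor product over $S$
of the complexes $S\to S[x_i^{-1}]$, for $1\le i\le n$.
Its only cohomology is
$I=(x_1\cdots x_n)^{-1}\bfk[x_1^{-1},\dots,x_n^{-1}]$,
in position $n$.
The natural surjections
\[
 B\longleftarrow B\otimes_SC\longrightarrow B\otimes_SI[-n]
\]
are maps of $B$-bimodules.
Both are quasi-isomorphisms,
by Lemma~\ref{lm:filt} applied to their kernels.
For the first, take $d'$ to be the differential of $B$;
the localizations of $B$ are acyclic by \eqref{eq:nil}.
For the second, take $d'$ to be the differential of $C$,
and use that $B$ is free over $S$.

Pair $b\otimes\iota\in B\otimes_SI$ with $b'\in B$
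by taking the coefficient of $(x_1\cdots x_n)^{-1}$
in $\str(bb')\iota$, where $\str$ is the supertrace.
This identifies $B\otimes_SI$
with a twist of the graded $\bfk$-dual of $B$,
compatibly with the differential and the bimodule structure.
We obtain isomorphisms of $A^0$-bimodules
\[
 H^l(B)\cong H^{l'}(B)^\vee
 \quad\text{whenever}\quad
 l+l'=n-\chi_1-\dots-\chi_n=n-2+\chi_0 .
\]
So the second summand in \eqref{eq:HD} is $H^{n-1-t}(B)^\vee$.
Since $E$ is tilting,
this is $(A^0)^\vee$ for $t=n-1$ and zero for all other $t$.
Finally, the product of two elements of weight $1$ vanishes.
\end{proof}

\section{Hochschild cohomology via the diagonal} \label{sc:HH}

Hochschild cochains, dg modules, and $\Ext$-groups in this section
are graded by weight:
we form each homogeneous part separately and take the direct sum.
Put $D^e=D\otimes D^\op$.
The bar resolution gives $\HH^*(D)=\Ext^*_{D^e}(D,D)$.
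An element $g\in R_\bZ$ defines a central cocycle $g\cdot\id$ of $D$,
and hence a Hochschild cocycle of length zero.
Its class is the bimodule map given by multiplication by $g$.

\begin{thm} \label{th:HH}
There is an isomorphism $\HH^*(D)\cong\cH$,
preserving degree and weight,
which takes $g\cdot\id$ to the class of $g$ in $\cH(1)$
for every $g\in R_\bZ$.
\end{thm}

\subsection{The diagonal}

We consider factorizations of $\w(x)-\w(y)$ over
$R\otimes R=\bfk[x_0,\dots,x_n,y_0,\dots,y_n]$.
Degrees now lie in $L\times\Khat$,
which contains $\bZ$ as $\bZ\times0$.
A tensor product of elements of degrees $l$ and $l'$
is given degree $(l+l',\bar{l'})$,
so that $\deg x_i=(\chi_i,0)$ and $\deg y_i=(\chi_i,\bar\chi_i)$.
Weights are added.
This degree is an integer exactly when $l$ and $l'$ are integers.
Hence the external tensor product
\[
 G=\cS\boxtimes\cS^\vee,
 \qquad \cS^\vee=\Hom_R(\cS,R),
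\]
satisfies $\hom(G,G)=D^e$.

Let $N$ be a factorization of $\w(x)-\w(y)$
whose degrees lie only in $L$.
We make $N^+=N\otimes\bfk[\Khat]$
into an $(L\times\Khat)$-graded factorization
by letting $x_i$ act as $x_i\otimes1$
and $y_i$ as $y_i\otimes\bar\chi_i$.
It is a matrix factorization if $N$ is one.
The definition gives
\begin{align} \label{eq:adj}
 \hom(M,N^+)=\hom_L(M,N),
\end{align}
where $\hom_L$ is formed after forgetting the $\Khat$-grading of $M$.
Moreover, $\bfk[\Khat]$ is the ring of functions on $K$.
So as an $L$-graded factorization,
$N^+$ is the direct sum over $\gamma\in K$
of the pull-backs of $N$ under $y\mapsto\gamma y$.

Using difference quotients, write
$\w(x)-\w(y)=\sum_{i=0}^n(x_i-y_i)\nabla_i(x,y)$,
with $\nabla_0=0$ and $\nabla_i(x,x)=\partial_i\w$.
Regard $R$ as the quotient of $R\otimes R$ by $(x_i-y_i)_{i=0}^n$,
and let
\[
 \pi\colon\Delta\coloneqq\Kos(x-y;\nabla)^+\longrightarrow R^+
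\]
be the projection.
By \eqref{eq:adj} and Lemma~\ref{lm:Kos},
it induces a quasi-isomorphism of $D^e$-modules
\begin{align} \label{eq:diag}
 \hom(G,\Delta)\xrightarrow{\ \sim\ }\hom(G,R^+)
 =\Hom_R(\cS\otimes_R\cS^\vee,R)_\bZ=D .
\end{align}

\begin{lemma} \label{lm:sectors}
There is an isomorphism $H^*\hom(\Delta,R^+)\cong\cH$
which takes $g\pi$ to the class of $g$ in $\cH(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:adj} and the decomposition following it,
$\hom(\Delta,R^+)=\bigoplus_{\gamma\in K}(C_\gamma)_\bZ$, where
\[
 C_\gamma=R\otimes\Lambda[\xi_0,\dots,\xi_n],
 \qquad
 d=\sum_{i=0}^n\bigl((1-\gamma_i)x_i\,\xi_i
  -\nabla_i(x,\gamma x)\,\partial_{\xi_i}\bigr).
\]
The map $g\pi$ corresponds to $g\in C_1$.

Consider the monomials which either involve some $x_i$
with $i\in N_\gamma$, or are not divisible by $\xi_\gamma$.
They span a subcomplex.
This subcomplex is acyclic for the Koszul differential
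$d'=\sum_{i\in N_\gamma}(1-\gamma_i)x_i\xi_i$.
It is therefore acyclic by Lemma~\ref{lm:filt},
where the auxiliary degree is minus
the number of factors $\xi_i$ with $i\in N_\gamma$.

On the fixed locus of $\gamma$
we have $\nabla_i(x,\gamma x)=\partial_i\w$.
So the quotient complex is $\xi_\gamma$ times the Koszul complex
of the partial derivatives of $\w_\gamma$,
tensored with $\bfk[x_0]\otimes\Lambda[\xi_0]$ if $\gamma_0=1$.
These derivatives form a regular sequence,
so the cohomology in integer degrees is \eqref{eq:H}.
\end{proof}

\subsection{Generation}

Consider the homotopy category of matrix factorizations
of $\w(x)-\w(y)$ and weight-preserving maps.
Let $\langle G\rangle$ be the thick subcategory
generated by the weight shifts of $G$.

\begin{lemma} \label{lm:gen}
For $r\gg0$, every twist of $\Delta\otimes\Kos(x_0^r)$
belongs to $\langle G\rangle$.
\end{lemma}

\begin{proof}
Over $S$, the object $E$ generates all matrix factorizations of $\w$,
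and by duality $E^\vee$ generates those of $-\w$.
Also, $\Kos(x_0)^\vee$ is a twist of $\Kos(x_0)$.
Hence $\langle G\rangle$ contains all weight shifts of
\[
 (M\otimes\Kos(x_0))\boxtimes(M'\otimes\Kos(x_0)),
\]
for any matrix factorizations $M$ of $\w$ and $M'$ of $-\w$ over $S$.
Taking $M$ and $M'$ to be twists of $\kst$,
we see that $\langle G\rangle$ contains
every twist of $\kst$ over $R\otimes R$.

By \eqref{eq:adj} and Lemma~\ref{lm:Kos}, the object
\[
 \Delta\otimes\Kos(x_0,\dots,x_n)=\Kos(x-y,x;\nabla,0)^+
\]
represents the functor $H^0\hom(-,\bfk^+)$.
Since $\bfk^+$ is a direct sum of twists of $\bfk$,
this object is homotopy equivalent to a direct sum of twists of $\kst$.
By the octahedral axiom,
$\Delta\otimes\Kos(x_0^r,\dots,x_n^r)$
is an iterated cone of twists of it.
For $r\gg0$, the latter contains $\Delta\otimes\Kos(x_0^r)$
as a direct summand,
by \eqref{eq:nil} and because the cone of a null-homotopic map splits.
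\end{proof}

\subsection{Comparison with Hochschild cohomology}
\label{sc:comparison}

\begin{proof}[Proof of Theorem~\ref{th:HH}]
For a matrix factorization $M$ of $\w(x)-\w(y)$,
composition defines a map
\[
 \Phi_M\colon H^*\hom(M,R^+)
 \longrightarrow\Ext^*_{D^e}(\hom(G,M),D).
\]
This is a natural transformation of cohomological functors of $M$.
It is bijective for $M=G$,
and hence for all $M\in\langle G\rangle$.

Let $\Delta_r$ be the twist of $\Delta$
for which $x_0^r\colon\Delta\to\Delta_r$ preserves degree and weight.
Its weights are those of $\Delta$ raised by $r$.
We claim that the source and the target of $\Phi_{\Delta_r}$
both lie in weights at most $1-r$.

For the source, the generators of $\Delta_r$ have weights at least $r-1$,
and $R^+$ has weights at most $0$.
For the target, the argument for \eqref{eq:diag} shows that
$\hom(G,\Delta_r)$ is quasi-isomorphic
to a direct summand of $\End_R(\cS)$ with weights raised by $r$.
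By Proposition~\ref{pr:A},
its cohomology has weights at least $r$,
and the cohomology of $D^e$ has weights at least $0$.
So the usual construction of a semifree resolution,
by attaching generators to kill cohomology classes,
uses only generators of weight at least $r$.
Since $D$ has weights at most $1$, the claim follows.

For $r\gg0$, the cone of $x_0^r\colon\Delta\to\Delta_r$
lies in $\langle G\rangle$ by Lemma~\ref{lm:gen}.
The long exact sequences then show that
$\Phi_\Delta$ is bijective in weights greater than $1-r$.
As $r$ is arbitrarily large, $\Phi_\Delta$ is bijective.
By \eqref{eq:diag}, its target is $\HH^*(D)$,
and $\Phi_\Delta(g\pi)$ is multiplication by $g$.
Lemma~\ref{lm:sectors} completes the proof.
\end{proof}

\section{Moduli of $A_\infty$-structures} \label{sc:moduli}

We write $\partial$ for the Hochschild differential of $A$,
and $\HH^t(A)_s$ for the classes of cochains
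$A^{\otimes(t-s)}\to A$ of degree $s$.
By Proposition~\ref{pr:A}, the degree on $A$ is $n-1$ times the weight.
So $\HH^t(A)_{<0}$ is the part of negative weight.

\subsection{The Kodaira--Spencer map} \label{sc:KS}

We use homological perturbation in the following form,
valid over any commutative ring (see \cite{Cr,Ma}).
Let a complex $(X,d)$ be contracted onto a complex $Y$,
with homotopy $\sigma$.
\begin{itemize}
\item
If $d+d_1$ is another differential
and $\sigma d_1$ is locally nilpotent,
then $(X,d+d_1)$ contracts onto $Y$ with a perturbed differential.
\item
If $X$ is a dg algebra,
then $Y$ carries an $A_\infty$-structure
with an $A_\infty$-quasi-isomorphism $Y\to X$.
\end{itemize}
All the resulting maps are given by universal sums
of composites of the initial data.
In particular, they are homogeneous if the data are,
and the constructions commute with base change.

\begin{prop} \label{pr:KS}
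There is a minimal $A_\infty$-structure $\mu_u$ on $A\otimes\bfk[U]$,
quasi-isomorphic to $D_u$, with the following properties.
\begin{enumerate}[(i)]
\item
Each monomial in $u$ occurring in $\mu_u^d$ has weight $(d-2)/(n-1)$.
In particular, $\mu_0$ is the formal structure.
\item
There is a weight-preserving isomorphism $\HH^*(A)\cong\cH$
which takes the class of
$\kappa_j\coloneqq\partial\mu_u/\partial u_j|_{u=0}$ to $\pm m_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a weight-preserving contraction of $D$ onto $H^*(D)=A$,
and put $d_1=\sum_ju_j[\eta_j,-]$.
The operator $\sigma d_1$ on $D\otimes\bfk[U]$ preserves the degree
and strictly lowers the weight of the factor $D$.
Each $D^t$ is finite-dimensional by \eqref{eq:q},
so $\sigma d_1$ is locally nilpotent.
We obtain an $A_\infty$-structure $\mu_u$ on $A\otimes\bfk[U]$
and a quasi-isomorphism $F_u$ from it to $D_u$,
both of total weight $0$.

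The coefficient in $\mu_u^d$ of a monomial of weight $e\ge0$
is a map $A^{\otimes d}\to A$ of weight $-e$,
and hence of degree $-(n-1)e$.
Its degree is also $2-d$.
This proves (i).
Since $n\ge2$, it also shows that $\mu_u^1=0$
and that $\mu_u^2$ is independent of $u$.
So $\mu_u$ is minimal.

For (ii), pass to bar constructions,
where $D_u$ is given by a coderivation $b_u$
and $b_uF_u=F_u\mu_u$.
Let $\CC(A,D)$ be the complex of coderivations along $F_0$,
including those with a component of length zero.
Composition with $F_0$ gives weight-preserving chain maps
\[
 \CC(A)\longrightarrow\CC(A,D)\longleftarrow\CC(D).
\]
They are quasi-isomorphisms on the associated graded complexes
of the length filtrations.
These filtrations are complete, so both maps are quasi-isomorphisms.
Thus $\HH^*(A)\cong\HH^*(D)$.

Denote $\partial/\partial u_j|_{u=0}$ by a prime.
Differentiating $b_uF_u=F_u\mu_u$ gives
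\[
 F_0\kappa_j-b'F_0=b_0F'-F'\mu_0 ,
\]
and the right-hand side is a coboundary in $\CC(A,D)$.
So $\kappa_j$ corresponds to $b'=\pm[\eta_j,-]$.
Now view $\eta_j$ as a Hochschild cochain of $D$ of length zero.
Its coboundary has the two components $\pm[\eta_j,-]$ and $\pm d\eta_j$.
By \eqref{eq:d eta}, $b'$ is therefore cohomologous
to $\pm m_j\cdot\id$.
Theorem~\ref{th:HH} gives (ii).
\end{proof}

\subsection{Gauge transformations}

By Proposition~\ref{pr:KS} and Lemma~\ref{lm:H1},
we have $\HH^1(A)_{<0}=0$.
Let $T$ be a commutative $\bfk$-algebra.
Since $A$ is finite-dimensional,
the $T$-linear Hochschild cohomology of $A\otimes T$
is $\HH^t(A)_s\otimes T$ in each bidegree.

\begin{lemma} \label{lm:gauge}
Let $\mu$ and $\nu$ be minimal $A_\infty$-structures on $A\otimes T$
which agree in arities less than $d$, where $d\ge3$.
Then $\mu^d-\nu^d$ is a Hochschild cocycle, and the following hold.
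\begin{enumerate}[(i)]
\item
If it is a coboundary,
then a gauge transformation whose only higher component is $f^{d-1}$
makes $\nu$ agree with $\mu$ in arities up to $d$.
\item
If $\mu$ and $\nu$ are gauge equivalent, then it is a coboundary.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting the $A_\infty$-relations with $d+1$ inputs
gives $\partial(\mu^d-\nu^d)=0$.
Next, let $f$ be a gauge equivalence between two minimal structures,
with $f^i=0$ for $1<i<p$.
The equations for an $A_\infty$-morphism show that
\begin{equation} \label{eq:gauge}
 \text{the structures agree in arities up to $p$,
 and differ by $\pm\partial f^p$ in arity $p+1$.}
\end{equation}
Any choice of higher components defines an automorphism
of the bar coalgebra, by which we may conjugate $\nu$.
So (i) follows by taking $p=d-1$.

For (ii), let $f$ go from $\mu$ to $\nu$,
with $f^i=0$ for $1<i<p$, and suppose that $2\le p<d-1$.
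Then $\partial f^p=0$ by \eqref{eq:gauge}.
Since $\HH^1(A)_{1-p}=0$,
we have $f^p=\partial c$ for a cochain $c$ of length $p-1\ge1$.
The coderivation $[\mu,c]$ has degree $0$ and commutes with $\mu$.
Its lowest component is $\pm\partial c$, in arity $p\ge2$,
so it strictly lowers word length.
Thus $\exp(\pm[\mu,c])$ are gauge automorphisms of $\mu$,
and composing $f$ with one of them removes $f^p$.
After finitely many such steps we may take $p=d-1$,
and \eqref{eq:gauge} gives the result.
\end{proof}

\subsection{The classifying morphism}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The family $\mu_u$ defines a morphism of functors $U\to\cU_\infty(A)$.
By Proposition~\ref{pr:KS}(i),
it is $\Gm$-equivariant and takes $0$ to the formal structure.
We show that it is bijective on $T$-points for every $T$.

Put $a_j=(n-1)e_j+2$.
By Proposition~\ref{pr:KS}(i), for each $d\ge3$ we have
\begin{align} \label{eq:triangular}
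 \mu_u^d=\sum_{a_j=d}u_j\kappa_j
 +(\text{a polynomial in the $u_j$ with $a_j<d$}).
\end{align}
By Proposition~\ref{pr:KS}(ii) and condition (4),
the $\kappa_j$ with $a_j=d$ give a basis of $\HH^2(A)_{2-d}$.

For injectivity, let $u\ne v$ be points of $U(T)$.
Let $d$ be the least $a_j$ with $u_j\ne v_j$.
By \eqref{eq:triangular},
$\mu_u$ and $\mu_v$ agree in arities less than $d$, and
\[
 \mu_u^d-\mu_v^d=\sum_{a_j=d}(u_j-v_j)\kappa_j
\]
is not a coboundary.
So they are not gauge equivalent, by Lemma~\ref{lm:gauge}(ii).

For surjectivity, let $\nu$ be a minimal structure on $A\otimes T$.
Suppose that we have chosen $u_j\in T$ for all $j$ with $a_j<d$,
and have changed $\nu$ by a gauge transformation,
so that $\nu$ and $\mu_u$ agree in arities less than $d$.
For $d=3$ this holds automatically.
By \eqref{eq:triangular},
we can choose the $u_j$ with $a_j=d$
so that the cocycle $\mu_u^d-\nu^d$ is a coboundary.
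By Lemma~\ref{lm:gauge}(i),
a further gauge transformation gives agreement in arity $d$ as well.
This transformation is the identity in arities less than $d-1$.
So the infinite composite stabilizes in each arity,
and is a gauge equivalence between the original $\nu$ and $\mu_u$.
\end{proof}

\begin{remark}
Condition (4) was used only for surjectivity,
since the $m_j$ are always linearly independent in $\cH$.
It is also necessary for surjectivity.
Indeed, a cocycle $c$ representing a class in $\HH^2(A)_{2-d}$,
with $d\ge3$,
gives a minimal structure $\mu^2+\epsilon c$
over $\bfk[\epsilon]/(\epsilon^2)$.
If it is gauge equivalent to $\mu_u$,
then Lemma~\ref{lm:gauge}(ii) and \eqref{eq:triangular} show inductively
that $u_j=0$ for $a_j<d$.
They then give $\epsilon[c]=\sum_{a_j=d}u_j[\kappa_j]$,
so $[c]$ lies in the span of the $[\kappa_j]$.
\end{remark}

\begin{thebibliography}{BFK}

\bibitem[AR]{AR}
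M.~Auslander and I.~Reiten,
\emph{Almost split sequences for $\bZ$-graded rings},
Lecture Notes in Math. 1273, Springer, 1987, 232--243.

\bibitem[BFK]{BFK}
M.~Ballard, D.~Favero, and L.~Katzarkov,
\emph{A category of kernels for equivariant factorizations
and its implications for Hodge theory},
Publ. Math. IH\'ES \textbf{120} (2014), 1--111.

\bibitem[Cr]{Cr}
M.~Crainic,
\emph{On the perturbation lemma, and deformations},
arXiv:math/0403266.

\bibitem[Dy]{Dy}
T.~Dyckerhoff,
\emph{Compact generators in categories of matrix factorizations},
Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem[Ha]{Ha}
M.~Habermann,
\emph{Homological mirror symmetry for invertible polynomials
in two variables},
arXiv:2003.01106.

\bibitem[LP1]{LP1}
Y.~Lekili and T.~Perutz,
\emph{Fukaya categories of the torus and Dehn surgery},
Proc. Natl. Acad. Sci. USA \textbf{108} (2011), 8106--8113.

\bibitem[LP2]{LP2}
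Y.~Lekili and T.~Perutz,
\emph{Arithmetic mirror symmetry for the 2-torus},
arXiv:1211.4632.

\bibitem[LU]{LU}
Y.~Lekili and K.~Ueda,
\emph{Homological mirror symmetry for Milnor fibers
via moduli of $A_\infty$-structures},
J. Topol. \textbf{15} (2022), 1058--1106; arXiv:1806.04345.

\bibitem[LU2]{LU2}
Y.~Lekili and K.~Ueda,
\emph{Rabinowitz Fukaya categories as cluster categories},
arXiv:2406.15915.

\bibitem[Lo]{Lo}
E.~Looijenga,
\emph{The smoothing components of a triangle singularity. II},
Math. Ann. \textbf{269} (1984), 357--387.

\bibitem[Ma]{Ma}
M.~Markl,
\emph{Transferring $A_\infty$ (strongly homotopy associative) structures},
Rend. Circ. Mat. Palermo (2) Suppl. \textbf{79} (2006), 139--151.

\bibitem[Or]{Or}
D.~Orlov,
\emph{Derived categories of coherent sheaves
and triangulated categories of singularities},
Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem[Pol]{Pol}
A.~Polishchuk,
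\emph{$A_\infty$-structures and moduli spaces},
Zurich Lectures in Advanced Mathematics, EMS Press.

\bibitem[PV]{PV}
A.~Polishchuk and A.~Vaintrob,
\emph{Matrix factorizations and cohomological field theories},
J. Reine Angew. Math. \textbf{714} (2016), 1--122.

\bibitem[Pr]{Pr}
A.~Preygel,
\emph{Thom--Sebastiani and duality for matrix factorizations},
arXiv:1101.5834.

\bibitem[Se]{Se}
P.~Seidel,
\emph{Homological mirror symmetry for the quartic surface},
Mem. Amer. Math. Soc. \textbf{236} (2015), no.~1116.

\bibitem[Sh]{Sh}
N.~Sheridan,
\emph{Homological mirror symmetry for Calabi--Yau hypersurfaces
in projective space},
Invent. Math. \textbf{199} (2015), 1--186.

\bibitem[Ue]{Ue}
K.~Ueda,
\emph{Hyperplane sections and stable derived categories},
Proc. Amer. Math. Soc. \textbf{142} (2014), 3019--3028.

\end{thebibliography}

\end{document}
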